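\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Optimal vanishing viscosity rates for convex Hamiltonians]{The optimal $L^p$ rate of the vanishing viscosity approximation for every convex Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
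We determine the optimal $L^p$ rate of convergence of the vanishing viscosity approximation of Hamilton-Jacobi equations with semiconcave data, for every convex Hamiltonian $H=H(Du)$ and every $1\le p\le\infty$. For finite $p$ it is $\eps^{1/p}\mu(\sqrt\eps)^{1-1/p}$, where $\mu$ is the modulus of smoothness of the Lagrangian. Uniformly convex Hamiltonians have the rate $\eps\min\{p,|\log\eps|\}$, and $|Du|^\gamma$ with $\gamma>2$ has the rate $\eps^{\gamma/(2\gamma-2)}$ in sup-norm. We also show that the error is $\mathcal O(\eps)$ almost everywhere for every convex $H$. The upper bounds come from a mollification at a time-dependent scale and a quantitative Jensen inequality.
\end{abstract}

\maketitle

\section{Introduction}
The viscosity solution $u=u^0$ of the Hamilton-Jacobi equation
\begin{equation}\label{first}
\begin{cases}
\partial_t u+H(Du)=f(x,t)&\text{ in }\R^n\times(0,T),\\
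u(x,0)=g(x)&\text{ in }\R^n
\end{cases}
\end{equation}
is the limit as $\eps\to0$ of the solutions of
\begin{equation}\label{visc}
\begin{cases}
\partial_t u^\eps-\eps\Delta u^\eps+H(Du^\eps)=f(x,t)&\text{ in }\R^n\times(0,T),\\
u^\eps(x,0)=g(x)&\text{ in }\R^n.
\end{cases}
\end{equation}
Camilli, Goffi and Mendico \cite{CGM} considered periodic semiconcave solutions and Hamiltonians with $D^2H(\xi)\gtrsim|\xi|^{\gamma-2}I_n$, $\gamma>1$. By the nonlinear adjoint method they proved
\begin{equation}\label{old}
\|u^\eps-u\|_{L^\infty(0,T;L^p(\T^n))}\le C\eps^{\frac12+\frac1{2p}}.
\end{equation}
Chaintron and Daudin \cite{CD1,CD2} and Cirant and Goffi \cite{CG} then found the optimal sup-norm rate $\eps|\log\eps|$ for smooth uniformly convex $H$. These results do not decide whether the logarithm is needed for $1<p<\infty$. For $\gamma>2$, the optimal exponent was left open in \cite{CG} already in sup-norm.

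Here we find the optimal rate for each convex $H$, with no smoothness, growth or strict convexity assumption. The idea is to convolve one solution with a Gaussian whose variance depends on time. By Jensen's inequality the result is a subsolution of the other equation, up to a multiple of its Laplacian. This Laplacian is large only where the gradient oscillates, and there the gap in Jensen's inequality compensates for it. The compensation is measured by
\begin{equation}\label{mu}
\mu(a):=\max_{|\xi|,|\zeta|\le L}\Big\{a|\xi-\zeta|-\Big[H(\xi)+H(\zeta)-2H\Big(\frac{\xi+\zeta}2\Big)\Big]\Big\},\qquad a\ge0,
\end{equation}
where $L$ bounds the gradients of the solutions. We obtain:
\begin{itemize}
\item sup-norm rates for initial data that are only Lipschitz, in Section \ref{sec;infty};
\item $L^p$ and almost everywhere rates, with an extension to $H=H(x,Du)$, in Section \ref{sec;p};
\item matching lower bounds for every convex $H=H(Du)$, in Section \ref{sec;opt}.
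\end{itemize}

The main result, Theorem \ref{main}, states that if the data are Lipschitz and their Laplacians are bounded above, then
\[
\|u^\eps-u\|_{L^\infty(0,T;L^p(\T^n))}\le C\,p\,\eps^{\frac1p}\mu(\sqrt\eps)^{1-\frac1p},\qquad 1\le p<\infty.
\]
Without periodicity, the same bound holds on each unit cube of $\R^n$. By Corollary \ref{sharp}, this order in $\eps$ is optimal for \emph{every} convex $H$ and \emph{every} finite $p$. Optimality refers throughout to the worst error over data with given Lipschitz and semiconcavity bounds. In particular, \eqref{old} is optimal for some $p\in(1,\infty)$ if and only if $H$ is affine on a segment of $\{|\xi|\le L\}$.

For the Hamiltonians of \cite{CGM}, Corollary \ref{power} replaces \eqref{old} by
\begin{equation}\label{new}
\|u^\eps-u\|_{L^\infty(0,T;L^p(\T^n))}\le C\begin{cases}
\eps\min\{p,|\log\eps|\}&\text{ if }1<\gamma\le2,\\[1mm]
\eps^{\frac12+\frac1{2p}+\frac{p-1}{2p(\gamma-1)}}&\text{ if }\gamma>2,
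\end{cases}
\end{equation}
for all $1\le p\le\infty$, with $C$ independent of $p$. For $H(\xi)=|\xi|^\gamma$ both lines are optimal, uniformly in $p$ and $\eps$. The case $p=\infty$, $\gamma>2$ settles the question of \cite{CG}. For an arbitrary convex $H$, the optimal sup-norm rate is given by a variational formula, see Theorem \ref{endpoint}.

A further consequence is that $\sup_{0<\eps\le1}|u^\eps-u|/\eps$ is finite almost everywhere for every convex $H$, and exponentially integrable when $H$ is uniformly convex, see Theorem \ref{ae}. In the uniformly convex case, the almost everywhere linear rate was conjectured in \cite{CG}. Section \ref{sec;survey} contains a fuller account of the literature.

\section{Assumptions and preliminary notions}
We write $B_L$ for the closed ball of radius $L>0$ centered at the origin, and set
\[
\|w\|_p:=\sup_{y\in\R^n}\|w\|_{L^p(y+[0,1]^n)}.
\]
For $\Z^n$-periodic functions this is the norm of $L^p(\T^n)$. The heat semigroup is denoted by $P_\sigma w(x)=\E\,w(x+\sqrt{2\sigma}Z)$, where $Z$ is a standard Gaussian vector. Bounds on second derivatives are meant in the sense of distributions. Our assumptions are the following.
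\begin{itemize}
\item[(A1)] $H:\R^n\to\R$ is convex, $f$ is bounded and uniformly continuous, and $\|Dg\|_\infty+T\|Df\|_\infty\le L$.
\item[(A2)] $\Delta f(\cdot,t)\le k(t)$ for a.e. $t$, where $0\le k\in L^1(0,T)$.
\item[(A3)] $\Delta g\le K_0$ for some $K_0\ge0$. In this case we set $K:=K_0+\|k\|_{L^1}$.
\end{itemize}
Conditions (A2) and (A3) say that the data are semi-superharmonic, which is weaker than semiconcave. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,T,L,H$ and, when (A3) is assumed, $K$.

We use the following standard facts, see \cite{CIL,L82}. Under (A1), for every $\eps\ge0$ problem \eqref{visc} has a unique continuous viscosity solution with $|Du^\eps|\le L$. It solves the equation in the sense of distributions, and for $\eps>0$ it belongs to $W^{2,1}_{q,\mathrm{loc}}$ for all finite $q$. The comparison principle holds between continuous viscosity sub- and supersolutions that are Lipschitz in $x$ uniformly in $t$.

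Set $G(\xi,\zeta):=H(\xi)+H(\zeta)-2H(\frac{\xi+\zeta}2)\ge0$. Two classes of Hamiltonians will serve as models:
\begin{align}
\tag{U}\label{U}&H-\tfrac\theta2|\cdot|^2\text{ is convex on }B_L,\text{ for some }\theta>0;\\
\tag{D}\label{D}&G(\xi,\zeta)\ge c_H|\xi-\zeta|^\gamma\text{ on }B_L\times B_L,\text{ for some }c_H>0,\ \gamma>2.
\end{align}

\begin{rem}\label{H4}
Hypothesis (H4) of \cite{CGM} is $D^2H(\xi)z\cdot z\ge C_1|\xi|^{\gamma-2}|z|^2-C_2$, with $C_1>0$. When it holds for all $z\in\R^n$, scaling $z$ removes $C_2$, so $H$ is convex. For $\gamma\le2$ this gives \eqref{U}. For $\gamma>2$ it gives \eqref{D}, because
\[
G(\xi+z,\xi-z)=\int_{-1}^1(1-|r|)D^2H(\xi+rz)z\cdot z\,dr\quad\text{and}\quad\max_\pm|\xi\pm rz|\ge|r||z|.
\]
Example \ref{nonconvex} shows that convexity cannot be dropped.
\end{rem}

\begin{defn}
The truncated Lagrangian is $\cL(v):=\max_{\xi\in B_L}\{\xi\cdot v-H(\xi)\}$.
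\end{defn}
It is convex and $L$-Lipschitz. For $\xi\in B_L$ we have
\begin{equation}\label{dual}
H(\xi)=\max_{v\in\R^n}\{\xi\cdot v-\cL(v)\},\quad\text{the maximum being attained at every }v\in\partial H(\xi).
\end{equation}
The next lemma identifies $\mu$ with the modulus of smoothness of $\cL$. It is a version for functions of Lindenstrauss' duality formula \cite{Lind}.

\begin{lemma}\label{modulus}
We have
\begin{equation}\label{smooth}
\mu(a)=\sup\{\cL(v+h)+\cL(v-h)-2\cL(v):\ v\in\R^n,\ |h|\le a\}.
\end{equation}
The function $\mu$ is nondecreasing, and $0<\mu(a)\le2La$ for $a>0$. For $j\in\mathbb N$ and $\lambda\ge0$,
\begin{equation}\label{doubling}
\mu(ja)\le j^2\mu(a),\qquad\mu(\lambda a)\le(1+\lambda)^2\mu(a).
\end{equation}
In particular $\mu(a)\ge\mu(1)a^2/4$ for $a\le1$.
\end{lemma}
\begin{proof}
For fixed $h$, the supremum over $v$ in \eqref{smooth} equals
\[
\sup_{\xi,\zeta\in B_L}\Big\{h\cdot(\xi-\zeta)-H(\xi)-H(\zeta)+\sup_v\big[v\cdot(\xi+\zeta)-2\cL(v)\big]\Big\}.
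\]
By \eqref{dual} the inner supremum is $2H(\frac{\xi+\zeta}2)$, and \eqref{smooth} follows. A second difference with step $jh$ is a sum of $j^2$ second differences with step $h$. Together with the monotonicity of $\mu$, this gives \eqref{doubling}. The bound $\mu(a)\le2La$ is clear from \eqref{mu}. If $\mu(a)=0$ for some $a>0$, then $\cL$ is affine, contradicting $\cL(v)\ge L|v|-\max_{B_L}H$.
\end{proof}

\begin{ex}\label{exmu}
Under \eqref{U} we have $G\ge\frac\theta4|\xi-\zeta|^2$, so $\mu(a)\le a^2/\theta$. Under \eqref{D} we have $\mu(a)\le c_H^{-1/(\gamma-1)}a^{\gamma'}$, where $\gamma'=\gamma/(\gamma-1)$. For $H=|\xi|^\gamma$, the choice $\zeta=-\xi$ gives $\mu(a)\ge ca^{\gamma'}$ for $a\le1$. For any convex $H$, the maximizers in \eqref{mu} satisfy $G\le2La$. By compactness, as $a\to0$ the ratio $\mu(a)/a$ tends to the length of the longest segment of $B_L$ on which $H$ is affine.
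\end{ex}

\section{Comparison estimates for mollified solutions}
It is classical that mollification preserves subsolutions of convex equations, see \cite{L82}. This fact underlies the error estimates for numerical schemes of Krylov \cite{Kr} and of Barles and Jakobsen \cite{BJ}. We add two ingredients: the gap in Jensen's inequality is kept, and the scale of the mollifier varies in time.

For a random vector $X$ with values in $B_L$, set
\[
J(X):=\E H(X)-H(\E X)\ge0,\qquad d(X):=\big(\E|X-\E X|^2\big)^{1/2}\le L.
\]
For $b\ge0$, define
\[
\Phi(b):=\sup_X\{b\,d(X)-J(X)\}.
\]
Then $\Phi$ is nondecreasing and $0\le\Phi(b)\le Lb$.

\begin{lemma}\label{jensen}
We have $\Phi(b)\le4\mu(b)$. Under \eqref{U} we also have $\Phi(b)\le b^2/(2\theta)$.
\end{lemma}
\begin{proof}
Let $\bar X=\E X$ and $v\in\partial H(\bar X)$. By \eqref{dual}, $\cL(v)=\bar X\cdot v-H(\bar X)$. For any $h$, bound $\cL(v+h)$ and $\cL(v-h)$ from below using the competitors $X$ and $\bar X$, respectively. Then \eqref{smooth} gives
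\[
(X-\bar X)\cdot(v+h)-H(X)+H(\bar X)\le\mu(|h|).
\]
We may assume $d(X)>0$. Choose $h=b(X-\bar X)/d(X)$ and take expectations. By \eqref{doubling},
\[
b\,d(X)-J(X)\le\mu(b)\,\E\Big(1+\frac{|X-\bar X|}{d(X)}\Big)^2\le4\mu(b).
\]
Under \eqref{U} we have $J(X)\ge\frac\theta2d(X)^2$, which gives the second assertion.
\end{proof}

All our upper bounds rest on the next estimate.

\begin{prop}\label{key}
Assume {\rm(A1)--(A2)}. Let $\eps,\eta\ge0$ and $\tau\in(0,T]$. Let $\sigma:[0,\tau]\to[0,\infty)$ be continuous, piecewise affine and positive in $(0,\tau)$. Then, everywhere in $\R^n$,
\[
P_{\sigma(\tau)}u^\eta(\tau)-u^\eps(\tau)\le\sup_{\R^n}\big(P_{\sigma(0)}g-g\big)+\int_0^\tau\Big[k\sigma+\Phi\Big(|\sigma'+\eta-\eps|\sqrt{\frac n{2\sigma}}\Big)\Big]dt.
\]
\end{prop}
\begin{proof}
Denote the integrand by $r(t)$. It is integrable because $\Phi(b)\le Lb$. The function $v(t):=P_{\sigma(t)}u^\eta(t)$ is continuous on $\R^n\times[0,\tau]$ and $L$-Lipschitz in $x$. Its space derivatives are continuous for $0<t<\tau$.

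Fix such a point $(x,t)$ and put $X=Du^\eta(x+\sqrt{2\sigma(t)}Z,t)$. Differentiating the Gaussian kernel and using $\E Z=0$, we find
\[
Dv=\E X,\qquad\Delta v=\frac{\E[Z\cdot(X-\E X)]}{\sqrt{2\sigma}},\qquad\text{hence}\quad|\Delta v|\le\sqrt{\frac n{2\sigma}}\,d(X).
\]
Since $u^\eta$ grows at most linearly, we may test its equation against the Gaussian kernel. This shows that $v(x,\cdot)$ is locally absolutely continuous in $(0,\tau)$, with
\[
\partial_tv=(\sigma'+\eta)\Delta v-\E H(X)+P_\sigma f.
\]
By (A2), $P_\sigma f-f=\int_0^\sigma\Delta P_sf\,ds\le k\sigma$. Thus, for every $x$ and a.e. $t$,
\[
\partial_tv-\eps\Delta v+H(Dv)-f\le|\sigma'+\eta-\eps|\sqrt{\frac n{2\sigma}}\,d(X)-J(X)+k\sigma\le r(t).
\]
So the time derivative of $\tilde v:=v-\int_0^tr$ is bounded above by the continuous function $\eps\Delta\tilde v-H(D\tilde v)+f$. It follows that $\tilde v$ is a viscosity subsolution of the equation in \eqref{visc}. The comparison principle gives the result.
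\end{proof}

If $\sigma'=\eps-\eta$, the term containing $\Phi$ vanishes. This gives the next corollary, in which the bounds from above are well known \cite{L82,CGM}.

\begin{cor}\label{free}
Assume {\rm(A1)--(A3)}. For $\eps\ge0$ and $\tau\in[0,T]$ we have $\Delta u^\eps(\tau)\le K$ and
\begin{equation}\label{sandwich}
P_{\eps\tau}u(\tau)-K\eps\tau\le u^\eps(\tau)\le u(\tau)+K\eps\tau.
\end{equation}
\end{cor}
\begin{proof}
By (A3), $P_\sigma g-g\le K_0\sigma$. Taking $\eta=\eps$ and $\sigma$ constant gives $P_\sigma u^\eps(\tau)-u^\eps(\tau)\le K\sigma$. Divide by $\sigma$ and let $\sigma\to0$ to bound the Laplacian. For the first inequality in \eqref{sandwich}, take $\eta=0$ and $\sigma=\eps t$. For the second, exchange the two viscosities and take $\sigma=\eps(\tau-t)$.
\end{proof}

The Jensen gap allows us to reduce the final variance in \eqref{sandwich} at a controlled cost.

\begin{cor}\label{tent}
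Assume {\rm(A1)--(A2)}. For $\eps>0$ and $0\le s\le\tau\le T$,
\begin{equation}\label{basic}
P_{\eps s}u(\tau)-u^\eps(\tau)\le\eps\tau\|k\|_{L^1}+\int_s^\tau\Phi\Big(\sqrt{\frac{2n\eps}t}\Big)dt.
\end{equation}
For $s=0$, the right-hand side also bounds $u^\eps(\tau)-u(\tau)$.
\end{cor}
\begin{proof}
Take $\eta=0$ and $\sigma(t)=\eps\min\{t,s+\tau-t\}$. Then $\sigma(0)=0$, $\sigma(\tau)=\eps s$ and $\sigma\le\eps\tau$. The factor $|\sigma'-\eps|$ is $0$ for $t<(s+\tau)/2$ and $2\eps$ afterwards. The change of variable $t\mapsto s+\tau-t$ gives \eqref{basic}. For the last assertion, exchange the viscosities and use the same $\sigma$ with $s=0$. Now $|\sigma'+\eps|$ is $2\eps$ for $t<\tau/2$ and $0$ afterwards.
\end{proof}

\section{Quantitative estimates for the vanishing viscosity process}

\subsection{A survey of the known rates}\label{sec;survey}
For Lipschitz data, the sup-norm rate $\sqrt\eps$ holds without convexity, see \cite{CL,Ev}. It is optimal in that generality \cite{QSTY}. For convex $H$ and semi-superharmonic data, the one-sided bound $u^\eps-u\le C\eps$ is in \cite{L82}. The linear rate in $L^1$ for semiconcave solutions goes back to Kruzhkov and to Lin and Tadmor \cite{LT}, for uniformly convex $H$. It was extended in \cite{CGM}, where \eqref{old} follows by interpolation. Filho, Pimentel and Sousa \cite{FPS} have obtained the analogue of \eqref{old} for nonlocal viscosities. They prove its optimality in the class of all convex Hamiltonians, using Hamiltonians that are affine on the range of the gradient.

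For quadratic $H$, the rate $\eps|\log\eps|$ and its optimality were proved in \cite{QSTY} for $n=1$ and in \cite{CD1} in any dimension. The extension to smooth uniformly convex $H$ is in \cite{CG,CD2}. Interpolation with the $L^1$ estimate then gives $\eps|\log\eps|^{1-1/p}$ in $L^p$, the best earlier bound known to us. For Hamiltonians modelled on $|\xi|^\gamma$ with $\gamma>2$, Cirant and Goffi \cite{CG} proved the sup-norm rate $\eps^\beta$ for all $\beta$ below a threshold $\beta_\gamma\in(\frac12,1)$, and asked whether the threshold is sharp.

The linear rate at almost every point is known for quadratic Hamiltonians through the Hopf-Cole formula. We refer to \cite{QSTY} and to Liu, Tran and Yu \cite{LTY}, who also treat periodic homogenization.

\subsection{Rate of convergence: Lipschitz initial data}\label{sec;infty}
Our first estimate requires no second-order condition on $g$.

\begin{thm}\label{infty}
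Assume {\rm(A1)--(A2)}. For $\eps>0$ and $\tau\in(0,T]$,
\[
\|u^\eps(\tau)-u(\tau)\|_\infty\le\eps\tau\|k\|_{L^1}+4\int_0^\tau\mu\Big(\sqrt{\frac{2n\eps}t}\Big)dt.
\]
The last term can be replaced by
\[
\frac n\theta\,\eps\log^+\frac\tau\eps+2\sqrt{2n}\,L\eps\quad\text{under \eqref{U}},\qquad\text{and by}\qquad C\eps^{\frac{\gamma}{2(\gamma-1)}}\tau^{\frac{\gamma-2}{2(\gamma-1)}}\quad\text{under \eqref{D}},
\]
where $C$ depends only on $n,\gamma,c_H$.
\end{thm}
\begin{proof}
Apply Corollary \ref{tent} with $s=0$, and Lemma \ref{jensen}. Under \eqref{U}, use $\Phi(b)\le Lb$ for $t\le\eps$ and $\Phi(b)\le b^2/(2\theta)$ for $t>\eps$. Under \eqref{D}, use Example \ref{exmu} and the fact that $\gamma'<2$.
\end{proof}

\begin{rem}
The constant $n/\theta$ is optimal. Let $H=\frac\theta2|\xi|^2$, $f=0$, and $g\ge-|x|^2/(2\theta\tau)$ with equality near the origin. Then $u(0,\tau)=0$, while the Hopf-Cole formula gives
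\[
u^\eps(0,\tau)=-\frac{2\eps}\theta\log P_{\eps\tau}\big(e^{-\theta g/(2\eps)}\big)(0)\le-\frac n\theta\,\eps|\log\eps|+\mathcal O(\eps).
\]
For quadratic $H$, the upper bound with this constant is contained in \cite{LTY}. Unlike \cite{CD2,CG}, Theorem \ref{infty} needs no upper bound on $D^2H$, so it covers $|\xi|^\gamma$ with $1<\gamma<2$.
\end{rem}

\subsection{Rate of convergence: semi-superharmonic data}\label{sec;p}
\subsubsection{$L^p$ rates}
We shall use \eqref{basic} for all $s$ simultaneously, together with an elementary bound.

\begin{lemma}\label{heat}
If $w$ is $L$-Lipschitz and $\Delta w\le K$ with $K\ge0$, then $\|(w-P_\sigma w)^+\|_1\le(K+2nL)\sigma$.
\end{lemma}
\begin{proof}
The function $K-\Delta P_rw$ is nonnegative. By the divergence theorem, its integral over a unit cube is at most $K+2nL$. It remains to note that $(w-P_\sigma w)^+\le\int_0^\sigma(K-\Delta P_rw)\,dr$.
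\end{proof}

We can now prove the main estimate of the paper.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. For all $\eps\in(0,1]$ and $1\le p<\infty$,
\[
\sup_{0\le\tau\le T}\|u^\eps(\tau)-u(\tau)\|_p\le C\,p\,\eps^{\frac1p}\mu(\sqrt\eps)^{1-\frac1p},
\]
where $C$ is independent of $\eps$ and $p$.
\end{thm}
\begin{proof}
Fix $\tau\in(0,T]$ and a unit cube $Q$. Put $\Lambda:=4(\sqrt T+\sqrt{2n})^2\mu(\sqrt\eps)$. By Lemma \ref{jensen} and \eqref{doubling}, we have $\Phi(\sqrt{2n\eps/t})\le\Lambda/t$ for $t\le T$. Hence \eqref{basic} gives
\begin{equation}\label{logbound}
u(\tau)-u^\eps(\tau)\le u(\tau)-P_{\eps s}u(\tau)+KT\eps+\Lambda\log\frac\tau s,\qquad0<s\le\tau.
\end{equation}
Let $W:=(u(\tau)-u^\eps(\tau)-KT\eps)^+$. By \eqref{sandwich}, $|u(\tau)-u^\eps(\tau)|\le W+KT\eps$.

Given $y\ge0$, choose $s=\tau e^{-y/\Lambda}$ in \eqref{logbound}. Then $(W-y)^+\le(u(\tau)-P_{\eps s}u(\tau))^+$. Corollary \ref{free} and Lemma \ref{heat} now yield
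\[
\int_Q(W-y)^+dx\le(K+2nL)T\,\eps\,e^{-y/\Lambda}.
\]
For $y=0$ this is the case $p=1$. For $p>1$,
\[
\int_QW^pdx=p(p-1)\int_0^\infty y^{p-2}\int_Q(W-y)^+dx\,dy\le(K+2nL)T\,\Gamma(p+1)\,\eps\Lambda^{p-1}.
\]
We conclude because $\Gamma(p+1)\le p^p$ and, by Lemma \ref{modulus}, $\eps\le C\mu(\sqrt\eps)$.
\end{proof}

\begin{cor}\label{power}
Assume {\rm(A1)--(A3)}. For all $\eps\in(0,\frac12]$ and $1\le p\le\infty$,
\[
\sup_{0\le\tau\le T}\|u^\eps(\tau)-u(\tau)\|_p\le C\begin{cases}
\eps\min\{p,|\log\eps|\}&\text{ under \eqref{U}},\\[1mm]
\eps^{\frac1p+(1-\frac1p)\frac{\gamma}{2(\gamma-1)}}&\text{ under \eqref{D}},
\end{cases}
\]
where $C$ is independent of $\eps$ and $p$.
\end{cor}
\begin{proof}
Under \eqref{U}, combine Theorem \ref{infty} with Theorem \ref{main} and $\mu(\sqrt\eps)\le\eps/\theta$. Under \eqref{D}, interpolate between Theorem \ref{infty} and the case $p=1$ of Theorem \ref{main}.
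\end{proof}

\begin{rem}
In view of Remark \ref{H4}, this proves \eqref{new}. The right-hand side in Proposition \ref{key} depends on the viscosities only through their difference. Therefore Theorems \ref{infty} and \ref{main} also hold for $u^\eps-u^\eta$, $0\le\eta<\eps$, with $\eps-\eta$ in place of $\eps$ in the bounds.
\end{rem}

The next example shows that semiconcavity of the solutions cannot replace convexity of $H$, even in $L^1$.

\begin{ex}\label{nonconvex}
Let $n=1$, $H=-\xi^2/2$, $f=0$ and $T=1/4$. Let $g$ be $1$-periodic and equal to $x^2-x$ on $[0,1]$. The maximum principle gives $u^\eps_{xx}\le2/(1-2t)\le4$. For $|x|\le T/2$, the function $y\mapsto g(y)-(x-y)^2/(2T)$ is concave. Its maximum $u(x,T)$ is attained at the corner $y=0$, and it lies below $u(x,T)-|y|/2$. Hence, on this whole interval,
\[
u^\eps(x,T)=2\eps\log P_{\eps T}\big(e^{g/(2\eps)}\big)(x)\le u(x,T)-\eps|\log\eps|+C\eps,\qquad\eps\le1.
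\]
\end{ex}

\subsubsection{Almost everywhere rates}
Since \eqref{basic} holds at every point, $s$ may be chosen depending on $x$. This controls all viscosities at once.

\begin{thm}\label{ae}
Assume {\rm(A1)--(A3)}, fix $\tau\in(0,T]$, and set
\[
\mathcal R(x):=\sup_{0<\eps\le1}\frac{|u^\eps(x,\tau)-u(x,\tau)|}\eps.
\]
For every unit cube $Q$ and every $\lambda>0$ we have $|Q\cap\{\mathcal R>\lambda\}|\le C/\lambda$. In particular $\mathcal R$ is finite almost everywhere. Under \eqref{U},
\begin{equation}\label{exp}
|Q\cap\{\mathcal R>\lambda\}|\le Ce^{-\theta\lambda/n}.
\end{equation}
\end{thm}
\begin{proof}
The measure $\nu=K-\Delta u(\tau)$ is nonnegative. By the proof of Lemma \ref{heat}, it has mass at most $C$ on every unit cube. Let $\mathcal M:=\sup_{0<r\le T}P_r\nu$. The part of $\nu$ at distance more than $1$ from $Q$ contributes at most $C$ to $\mathcal M$ on $Q$. The contribution of the remaining part is bounded by its Hardy-Littlewood maximal function. Hence $|Q\cap\{\mathcal M>\lambda\}|\le C/\lambda$.

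For $\sigma\le T$ we have $u(\tau)-P_\sigma u(\tau)\le\int_0^\sigma P_r\nu\,dr\le\sigma\mathcal M$. Thus \eqref{sandwich} gives $\mathcal R\le T(K+\mathcal M)$, which proves the first assertion. Under \eqref{U}, Lemma \ref{jensen} shows that \eqref{logbound} holds with $\Lambda=n\eps/\theta$. The choice $s=\tau/(1+\mathcal M(x))$ gives
\[
\mathcal R\le T(K+1)+\frac n\theta\log(1+\mathcal M),
\]
and \eqref{exp} follows.
\end{proof}

\subsubsection{Extension to Hamiltonians depending on $x$}
Let now $H=H(x,\xi)$ be of class $C^2$ and convex in $\xi$. Assume that $H$ and its derivatives up to order two are bounded by $C_H$ on $\R^n\times B_L$. We define $\mu$ and $\Phi$ by taking also the supremum over $x$. The inequalities of Lemmas \ref{modulus} and \ref{jensen} are preserved. Conditions \eqref{U} and \eqref{D} are understood uniformly in $x$. We take the Lipschitz and semiconcavity bounds on the solutions as hypotheses; sufficient conditions on the data can be found in \cite{CGM,CD2}.

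\begin{thm}\label{xdep}
Let $H$ be as above and $f$ as in {\rm(A1)--(A2)}. Suppose that $|Du^\eps|\le L$ and $D^2u^\eps\le KI_n$ for $0\le\eps\le1$, with $K\ge0$. Then the conclusions of Theorem \ref{main} and Corollary \ref{power} hold, and so does \eqref{exp} under \eqref{U}. The constants depend also on $\|k\|_{L^1}$.
\end{thm}
\begin{proof}
In the proof of Proposition \ref{key}, the term $\E H(X)$ becomes $\E H(x+z,X)$ with $z=\sqrt{2\sigma}Z$. Taylor's formula gives
\[
H(x+z,X)\ge H(x,X)+D_xH(x,\E X)\cdot z-C_H|z||X-\E X|-\tfrac12C_H|z|^2.
\]
Hence $\E H(x+z,X)\ge\E H(x,X)-C_H\sqrt{2n\sigma}\,d(X)-nC_H\sigma$. So the proposition holds after adding $nC_H$ to $k$ and $C_H\sqrt{2n\sigma}$ to the argument of $\Phi$. In place of \eqref{basic} we get
\begin{equation}\label{basicx}
P_{\eps s}u(\tau)-u^\eps(\tau)\le C_1\mu(\sqrt\eps)+\int_s^\tau\Phi\Big((1+C_Ht)\sqrt{\frac{2n\eps}t}\Big)dt.
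\end{equation}
Moreover $\Delta u\le nK$, and $w:=u-u^\eps+nK\eps t\ge0$ by comparison. Taking $s=0$ gives the case $p=\infty$ of Corollary \ref{power}. Under \eqref{U}, the right-hand side of \eqref{basicx} is at most $C\eps+\frac n\theta\eps\log(\tau/s)$, and \eqref{exp} follows as before.

The proof of Theorem \ref{main} gives the required $L^p$ bound for $W=(u-u^\eps-C_1\mu(\sqrt\eps))^+$. The remainder $|u-u^\eps|-W$ lies between $0$ and $C\mu(\sqrt\eps)$. By interpolation, it therefore suffices to show that $\|w(\tau)\|_1\le C\eps$.

For this we use a one-sided bound on the divergence of the drift, as in \cite{LT,CGM}. The field $b=D_\xi H(x,Du^\eps)$ is bounded, and $\operatorname{div}b\le C$ by convexity and semiconcavity. Convexity also gives
\[
\partial_tw+b\cdot Dw\le\eps(nK-\Delta u^\eps)\quad\text{a.e.}
\]
Multiply by $\psi(x)=e^{-|x-y|}$ and integrate by parts. Since $w\ge0$, we obtain $\frac d{dt}\int w\psi\le C\int w\psi+C\eps$, uniformly in $y$. Gronwall's inequality gives the $L^1$ bound. The remaining cases of Corollary \ref{power} follow as before.
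\end{proof}

\section{Optimality of the rates}\label{sec;opt}
In this section $H=H(\xi)$ is any convex function and $f=0$. Let $\mathcal G$ be the class of $\Z^n$-periodic data with $|Dg|\le L$ and $D^2g\le9LI_n$, and define
\[
\cE_p(\eps):=\sup_{g\in\mathcal G}\ \sup_{0\le t\le T}\|u^\eps(t)-u(t)\|_{L^p(\T^n)}.
\]
The factor $9$ only leaves room for periodization. We denote by $V$ the Lipschitz constant of $H$ on $B_L$ and set $\tau_0:=\min\{T,\frac1{32(1+V)}\}$. The examples are built on $\R^n$ and moved to the torus by Lemma \ref{fold} of the Appendix.

\subsection{Lower bounds in $L^p$}
One family of examples covers all exponents. It consists of a periodic array of one-dimensional profiles, each of which focuses at time $\tau_0$.

\begin{thm}\label{lower}
There are $c,\eps_0>0$, depending only on $n,T,L,H$, such that
\[
\cE_p(\eps)\ge c\,\frac{\eps\,\mu(a)}{a^2}\,\log\Big(\frac{ea^2}\eps\Big)\Big(\frac\eps{\mu(a)}\Big)^{\frac1p}
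\]
whenever $0<\eps\le\eps_0$, $\sqrt\eps\le a\le1$ and $1\le p\le\infty$.
\end{thm}
\begin{proof}
We write $\tau=\tau_0$.

\emph{Step 1: reduction to one dimension.} Let $\xi,\zeta$ attain the maximum in \eqref{mu}. Write them as $\bar\xi\pm2\delta\be$ with $|\be|=1$ and $\delta\ge0$. Then $0<\mu(a)=4a\delta-G(\xi,\zeta)$ and $4\mu(a)\ge\mu(2a)\ge\mu(a)+4a\delta$. Together with Lemma \ref{modulus}, this gives
\begin{equation}\label{delta}
G(\xi,\zeta)\le4a\delta,\qquad\mu(a)\le4a\delta\le3\mu(a),\qquad\delta\ge ca.
\end{equation}
Let $h(r):=H(\bar\xi+r\be)-b_0-b_1r$, with $b_0,b_1$ chosen so that $h(\pm\delta)=0$. By convexity $h(0)\le0\le h(\pm2\delta)$, so $h(\pm2\delta)\le G(\xi,\zeta)\le4a\delta$. By convexity again, $h$ is $4a$-Lipschitz on $[-\delta,\delta]$. Hence $\ell(y):=\max_{|r|\le\delta}\{ry-h(r)\}$ is convex and $\delta$-Lipschitz, and
\begin{equation}\label{ell}
\ell(0)\le4a\delta,\qquad\ell(y)\ge\delta|y|\ \text{ with equality for }|y|\ge4a.
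\end{equation}

\emph{Step 2: a focusing profile.} For $\eta\in\{0,\eps\}$, let $U^\eta$ solve
\begin{equation}\label{oned}
\partial_tU-\eta U_{yy}+h(U_y)=0\quad\text{in }\R\times(0,\tau]
\end{equation}
with the concave, $\delta$-Lipschitz datum $\varphi(y):=-\tau\ell(-y/\tau)$. The Legendre transform $h^*$ satisfies $h^*\ge\ell$, with equality on $\partial h(0)$. So the Hopf-Lax formula gives $U^0(0,\tau)=0$.

To bound $U^\eps(0,\tau)$ from above we use a martingale control, a Gaussian instance of F\"ollmer's drift \cite{Fo}. Let $\beta$ be a real Brownian motion, and set
\[
R=16a,\qquad s_0=\frac{2\eps}{R^2},\qquad\alpha_s=\sqrt{2\eps}\int_0^s\frac{d\beta_r}{r+s_0},\qquad Y_s=-(s+s_0)\alpha_s.
\]
Then $dY_s=-\alpha_s\,ds-\sqrt{2\eps}\,d\beta_s$ and $Y_0=0$. By It\^o's formula, the drift of $U^\eps(Y_s,\tau-s)$ is $h(U^\eps_y)-\alpha_sU^\eps_y\ge-\ell(\alpha_s)$. Therefore
\[
-U^\eps(0,\tau)\ge\int_0^\tau\big[\E\,\ell(-Y_\tau/\tau)-\E\,\ell(\alpha_s)\big]ds.
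\]
The variables $\alpha_s$ and $Y_\tau/\tau$ are centered Gaussians, with variances $R^2s/(s+s_0)$ and $R^2(\tau+s_0)/\tau\ge R^2$.

For a real standard Gaussian $Z$, the function $F(r):=\E\,\ell(rZ)$ is even and convex, hence nondecreasing for $r\ge0$. By \eqref{ell}, $F(R)-F(0)\ge\delta(R\sqrt{2/\pi}-4a)\ge\delta R/2$. Convexity then gives $F(R)-F(r)\ge\delta(R-r)/2$ for $0\le r\le R$. It follows that
\[
-U^\eps(0,\tau)\ge\frac{\delta R}2\int_0^\tau\Big(1-\sqrt{\frac s{s+s_0}}\Big)ds\ge\frac{\delta R}4\int_0^\tau\frac{s_0\,ds}{s+s_0}=\frac{\eps\delta}{32a}\log\Big(1+\frac{128\tau a^2}\eps\Big).
\]
Since $a^2\ge\eps$, there is $c_1\in(0,1]$, depending only on $\tau$, such that
\[
(U^0-U^\eps)(0,\tau)\ge4\Theta,\qquad\Theta:=c_1\frac{\eps\delta}a\log\Big(\frac{ea^2}\eps\Big).
\]
By \eqref{delta}, $\Theta\ge c\eps$.

\emph{Step 3: repetition of the profile.} Let $A=4e^3/c_1$, $\rho=(4+A)a$ and $\lambda=2\rho+2\delta/L$. By \eqref{ell}, $\varphi(y)=-\delta|y|$ for $|y|\ge4a$. Define a $\lambda$-periodic function by
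\[
\tilde\varphi=\varphi\ \text{ on }[-\rho,\rho],\qquad\tilde\varphi(\rho+y)=-\delta\rho-\delta y+\tfrac L2y^2\ \text{ for }0\le y\le2\delta/L.
\]
Values and slopes match at the junctions, so $|\tilde\varphi'|\le\delta$ and $\tilde\varphi''\le L$. Let $\tilde U^\eta$ solve \eqref{oned} with this datum. Lemma \ref{local}, with $M=\delta$ and $S=4a$, gives
\[
|\tilde U^\eta-U^\eta|(0,\tau)\le2e^3\delta\sqrt\eps\,e^{-Aa/\sqrt\eps}\le\frac{2e^3\delta\eps}{Aa}\le\frac\Theta2.
\]
Thus the $2\delta$-Lipschitz function $(\tilde U^0-\tilde U^\eps)(\cdot,\tau)$ is at least $3\Theta$ on $\lambda\Z$. It is therefore at least $2\Theta$ on
\[
\Sigma:=\lambda\Z+[0,\omega],\qquad\omega:=\frac{c_1\eps}{2a}\le\lambda.
\]
By \eqref{delta} we have $\lambda\le C\delta$, and so $\omega/\lambda\ge c\eps/\mu(a)$.

\emph{Step 4: conclusion.} The functions
\[
v^\eta(x,t):=\bar\xi\cdot x-b_0t+\tilde U^\eta\big(\be\cdot x-b_1(t-\tau),t\big)
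\]
solve $\partial_tv-\eta\Delta v+H(Dv)=0$ in $\R^n$. Their common datum has gradient in $[\xi,\zeta]\subset B_L$ and Hessian at most $LI_n$. Let $g\in\mathcal G$ be given by Lemma \ref{fold}. Since $\Theta\ge c\eps$, the error in that lemma is at most $\Theta/2$ for $\eps\le\eps_0$. Hence
\[
(u-u^\eps)(x,\tau)\ge\Theta\quad\text{ if }|x|\le\tfrac1{16}\text{ and }\be\cdot x\in\Sigma.
\]
For every $r>0$ we have $|\Sigma\cap[0,r]|\ge r\omega/\lambda$. So the set of these $x$ has measure at least $c\eps/\mu(a)$. Thus $\cE_p(\eps)\ge c\,\Theta(\eps/\mu(a))^{1/p}$, and we conclude by \eqref{delta}.
\end{proof}

Below, $\asymp$ denotes two-sided bounds for all sufficiently small $\eps$, with constants independent of $\eps$.

\begin{cor}\label{sharp}
For every convex $H$ and every $1\le p<\infty$,
\[
\cE_p(\eps)\asymp\eps^{\frac1p}\mu(\sqrt\eps)^{1-\frac1p}.
\]
Moreover, with constants independent of $p\in[1,\infty]$,
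\[
\cE_p(\eps)\asymp\eps\min\{p,|\log\eps|\}\ \text{ under \eqref{U}},\qquad\cE_p(\eps)\asymp\eps^{\frac1p+(1-\frac1p)\frac\gamma{2(\gamma-1)}}\ \text{ for }H=|\xi|^\gamma,\ \gamma>2.
\]
\end{cor}
\begin{proof}
The upper bounds are Theorem \ref{main} and Corollary \ref{power}. The first and third lower bounds follow from Theorem \ref{lower} with $a=\sqrt\eps$, and from Example \ref{exmu}. Under \eqref{U} we have $ca^2\le\mu(a)\le Ca^2$ for $a\le1$. Taking $a^2=\eps e^j$ with $j=\min\{p,|\log\eps|\}$ gives $\cE_p(\eps)\ge c\eps(1+j)e^{-j/p}\ge c\eps j$.
\end{proof}

\begin{rem}
By Example \ref{exmu}, for $1<p<\infty$ there are two cases. If $H$ is strictly convex on $B_L$, then $\cE_p(\eps)=o(\eps^{\frac12+\frac1{2p}})$. Otherwise $\cE_p(\eps)\asymp\eps^{\frac12+\frac1{2p}}$. We stress that the data in Theorem \ref{lower} depend on $\eps$; for a fixed datum the convergence may be faster.
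\end{rem}

\subsection{The sup-norm for a general convex Hamiltonian}
Theorems \ref{infty} and \ref{lower} give, for small $\eps$,
\[
c\sup_{\eps\le t\le1}t\log\Big(\frac et\Big)\mu\Big(\sqrt{\frac\eps t}\Big)\le\cE_\infty(\eps)\le C\int_0^1\mu\Big(\sqrt{\frac\eps t}\Big)dt.
\]
The two sides are comparable when $\mu$ behaves like a power. In general their ratio is at most $C\log|\log\eps|$, since the integral over $(0,\eps)$ is at most $4L\eps$. We do not have an exact expression in terms of $\mu$ alone, but the optimal rate has a variational description.

Let $\beta$ be a Brownian motion in $\R^n$ with natural filtration $(\cF_s)$. Define
\[
\cD(\eps,\tau):=\sup_X\E\Big[\sqrt{2\eps}\,X\cdot\beta_\tau-\int_0^\tau\big(H(X)-H(\E[X|\cF_s])\big)ds\Big],
\]
where $X$ ranges over the $\cF_\tau$-measurable random vectors with values in $B_L$.

\begin{thm}\label{endpoint}
For every convex $H$ and all $\eps,\tau>0$,
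\begin{equation}\label{exact}
\max_{\|Dg\|_\infty\le L}\ \sup_{x\in\R^n}(u-u^\eps)(x,\tau)=\cD(\eps,\tau).
\end{equation}
The maximum is attained at the concave datum $g_*(x)=-\tau\cL(-x/\tau)$, which does not depend on $\eps$. Moreover $\cE_\infty(\eps)\asymp\cD(\eps,T)$.
\end{thm}
\begin{proof}
By translation it suffices to consider $x=0$. Let $u^\eps_*$ be the solution with datum $g_*$. The Hopf-Lax formula gives $u^0_*(0,\tau)=0$, as in Step 2 above. For any $L$-Lipschitz $g$ and any $v\in\R^n$, we have $\partial_tu+v\cdot Du\le\cL(v)$ a.e. Integrating along lines gives $g\ge u(0,\tau)+g_*$. By comparison, $(u-u^\eps)(0,\tau)\le-u^\eps_*(0,\tau)$, with equality for $g=g_*$.

By \eqref{dual}, $u^\eps_*$ is the value function of a stochastic control problem with running cost $\cL$, see \cite{FS}. Explicitly,
\[
-u^\eps_*(0,\tau)=\sup_\alpha\E\Big[\tau\cL\Big(\frac1\tau\int_0^\tau\alpha_s\,ds+\frac{\sqrt{2\eps}}\tau\beta_\tau\Big)-\int_0^\tau\cL(\alpha_s)\,ds\Big].
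\]
Here $\alpha$ ranges over the progressively measurable processes with values in a fixed closed ball containing $\partial H(B_L)$. Inserting the definition of $\cL$ in the first term, the right-hand side becomes
\[
\sup_X\sup_\alpha\E\Big[\sqrt{2\eps}\,X\cdot\beta_\tau-\tau H(X)+\int_0^\tau\big(\alpha_s\cdot\E[X|\cF_s]-\cL(\alpha_s)\big)ds\Big].
\]
By \eqref{dual}, the inner supremum is attained at a measurable selection $\alpha_s\in\partial H(\E[X|\cF_s])$. This proves \eqref{exact}.

The function $\cD(\eps,\cdot)$ is nondecreasing, since an admissible $X$ gives the same value for every larger horizon. It is subadditive by \eqref{exact}, the semigroup property and comparison. With Step 4 of the proof of Theorem \ref{lower}, this gives
\[
c\eps\le\cD(\eps,\tau_0)\le\cD(\eps,T)\le C\cD(\eps,\tau_0).
\]
By \eqref{exact} and \eqref{sandwich}, $\cE_\infty(\eps)\le\max\{\cD(\eps,T),9nLT\eps\}$. Conversely, Lemma \ref{fold} applied to $g_*$ with $\tau=\tau_0$ gives $\cE_\infty(\eps)\ge\cD(\eps,\tau_0)-Ce^{-1/(32\sqrt\eps)}$. The last assertion follows.
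\end{proof}

\appendix
\section{Localization and periodization}
The first lemma is the usual finite speed of propagation, with an exponentially small correction due to the viscosity.

\begin{lemma}\label{local}
Let $\eps>0$, $0\le\eta\le\eps$ and $\tau\le1$. Let $v_1,v_2$ be viscosity solutions of $\partial_tv-\eta\Delta v+\widehat H(Dv)=0$ in $\R^m\times(0,\tau]$, continuous up to $t=0$ and $M$-Lipschitz in $x$. Assume that $\widehat H$ is $S$-Lipschitz on $B_M$, and that $v_1(x,0)=v_2(x,0)$ for $|x-x_0|\le\rho$. Then
\[
|v_1-v_2|(x_0,\tau)\le2e^{m+2}M\sqrt\eps\,e^{-(\rho-S\tau)/\sqrt\eps}.
\]
\end{lemma}
\begin{proof}
The functions $w=\pm(v_1-v_2)$ grow at most linearly and are viscosity subsolutions of $\partial_tw-\eta\Delta w-S|Dw|=0$. Let $r(x)=(|x-x_0|^2+\eps)^{1/2}$, so that $|Dr|\le1$ and $0\le\Delta r\le m/\sqrt\eps$. Then
\[
\psi(x,t):=2M\sqrt\eps\,\exp\Big(\frac{r(x)-\rho+St}{\sqrt\eps}+(m+1)t\Big)
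\]
is a classical supersolution of the same equation. Moreover $\psi(x,0)\ge2M(|x-x_0|-\rho)^+\ge w(x,0)$. Since $w-\psi\to-\infty$ as $|x|\to\infty$, the maximum principle gives $w\le\psi$.
\end{proof}

\begin{lemma}\label{fold}
Let $\eps\in(0,1]$, and let $v^0,v^\eps$ solve \eqref{first} and \eqref{visc} with $f=0$ and a datum $\bar g$ such that $|D\bar g|\le L$ and $D^2\bar g\le LI_n$. Then there is $g\in\mathcal G$ whose solutions satisfy
\[
|u^\eta-v^\eta|(x,\tau_0)\le Ce^{-1/(32\sqrt\eps)}\qquad\text{for }|x|\le\tfrac1{16},\ \eta\in\{0,\eps\}.
\]
\end{lemma}
\begin{proof}
Let $\chi$ be the odd $1$-periodic function whose derivative is continuous, equal to $1$ on $[-\frac18,\frac18]$, equal to $-1$ on $[\frac38,\frac58]$, and affine in between. Then $|\chi'|\le1$ and $|\chi''|\le8$. Set $g(x):=\bar g(\chi(x_1),\dots,\chi(x_n))$. The chain rule, applied to mollifications of $\bar g$, gives $|Dg|\le L$ and $D^2g\le(L+8L)I_n$. Thus $g\in\mathcal G$, and $g=\bar g$ on $[-\frac18,\frac18]^n$. Now apply Lemma \ref{local} with $\rho=\frac1{16}$ and $S=V$, recalling that $V\tau_0\le\frac1{32}$.
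\end{proof}

\end{document}
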